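# Consistency Criteria and Limit Laws for α-Rényi-Approximate Posteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large sample behavior of variational approximations that minimize the $\alpha$-Rényi divergence from a Bayesian posterior, for $\alpha>1$ and in any fixed dimension. Jaiswal, Rao and Honnappa (2020) stated that such approximations are consistent when the variational family contains a "good sequence". We show that this hypothesis alone is insufficient, and replace it by conditions that are necessary as well as sufficient. For log-concave families with a mild closure property, $\sqrt n$-consistency holds exactly when the minimal divergence is bounded in probability. We then prove limit theorems in total variation. The mean-field approximation is asymptotically normal whenever its objective is eventually finite. The Gaussian approximation is consistent exactly when the posterior eventually has tails lighter than any given Gaussian. Its limiting covariance solves a convex program that involves the model on the whole support of the prior, and it departs from the inverse Fisher information at an explicit value of $\alpha$.

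## 1 Introduction

Bayesian inference combines a prior $\pi(\theta)$ and observations $\mathbf X_n$ into a posterior $\pi_n(\theta)=\pi(\theta|\mathbf X_n)$, which can rarely be computed exactly. Variational methods replace it by the closest member of a tractable family $\mathcal Q$ (Blei et al., 2017). The standard method, KL-VB, minimizes the Kullback–Leibler divergence $\mathrm{KL}(q\|\pi_n)$ over $q\in\mathcal Q$. Its frequentist theory is by now well developed.

### 1.1 Rényi Divergence Minimization

KL-VB tends to understate uncertainty. A common alternative (Li and Turner, 2016; Dieng et al., 2017) minimizes

$$D_\alpha(\pi_n\|q)=\frac1{\alpha-1}\log\int \pi_n^\alpha\,q^{1-\alpha}\,d\theta,\qquad \alpha>1 .$$

Two features make this objective harder to analyze. First, $q$ can move a fraction $w$ of its mass anywhere at a cost of at most $-\log(1-w)$, so a bounded divergence does not force $q$ to concentrate. Second, the factor $q^{1-\alpha}$ can be exponentially large in $n$, so regions of negligible posterior probability can determine the minimizer.

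### 1.2 Large Sample Properties

The closest earlier work is Jaiswal, Rao and Honnappa (2020), cited below as JRH with the numbering of the arXiv version. Their Theorem 3.1, argued in dimension one, states that the minimizer converges weakly to the point mass at the true parameter $\theta_0$. Their Theorem 3.2 states that sub-Gaussian approximations cannot concentrate faster than the posterior. We know of no earlier contraction rate or limit law for $\alpha>1$. Table 1 places our results in the literature.

| Method | Result | Papers |
|---|---|---|
| KL-VB | Contraction rates | Zhang and Gao (2020) |
| KL-VB | Limit laws | Lu et al. (2017), Wang and Blei (2019) |
| KL-VB | Bounded divergence implies consistency | Nguyen et al. (2026) |
| $\alpha$-Rényi, $\alpha>1$ | Consistency (but see Example 2.2) | JRH |
| $\alpha$-Rényi, $\alpha>1$ | Exact criteria, rates, limit laws | This paper |

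*Table 1: Large sample results for variational methods.*

We prove three groups of results. Write $D_n^*$ for the minimal divergence and $d$ for the dimension.

1. **Log-concave families.** The square root of the determinant of the fitted covariance has exact order $n^{-d/2}e^{D_n^*}$, and $\sqrt n$-consistency is equivalent to $D_n^*=O_P(1)$ (Theorem 3.1). For Laplace, logistic and similar families we also identify the limit (Theorem 3.2).
2. **Gaussian families.** We characterize consistency (Theorem 4.1) and $\sqrt n$-consistency, and find the limit law (Theorem 4.2). In general the limit is not the best approximation to the limiting posterior.
3. **Mean-field families.** A Bernstein–von Mises theorem holds in regular models as soon as $D_n^*$ is finite with probability tending to one (Theorem 5.1).

Several ingredients come from earlier work. Passing to the limit in the variational problem is the Γ-convergence method of Lu et al. (2017) and Wang and Blei (2019). Schillings et al. (2020) observed that importance sampling from the Laplace approximation can have exponentially large or infinite variance. This is the mechanism of our Lemma 4.2 at $\alpha=2$; we determine its effect on the minimizer. For an exactly Gaussian target and diagonal Gaussian approximations, the fixed-point equation and the variance inequality in Lemma 4.1 are due to Margossian et al. (2025). Rényi projections onto product distributions on finite sets were studied by Lapidoth and Pfister (2019).

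Section 2 states the assumptions, and Sections 3, 4 and 5 treat the three groups of results. Theorems are proved in the text and auxiliary results in the Appendix. We do not revisit JRH's extensions to $\alpha=1$ and to local latent variables.

## 2 Variational Approximation in α-Rényi Divergence

Fix $\alpha\in(1,\infty)$. The observations $\xi_1,\xi_2,\dots$ are i.i.d. from $P=P_{\theta_0}$, in a model with jointly measurable densities $p(\cdot|\theta)$, $\theta\in\Theta\subseteq\mathbb R^d$. The point $\theta_0$ is interior to $\Theta$. Put

$$\ell_n(\theta)=\sum_{i=1}^n\log\frac{p(\xi_i|\theta)}{p(\xi_i|\theta_0)},\qquad K(\theta)=\mathrm{KL}(P_{\theta_0}\|P_\theta).$$

Outside $\Theta$ we set $\pi=0$ and $\ell_n=-\infty$.

Let $\mathcal Q$ be a family of densities on $\mathbb R^d$ and let $D_n^*=\inf_{q\in\mathcal Q}D_\alpha(\pi_n\|q)$. Adding point masses to $\mathcal Q$ changes nothing, because their divergence is infinite. An *$\alpha$-Rényi approximate posterior* is any $q_n^*\in\mathcal Q$ with

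$$D_\alpha(\pi_n\|q_n^*)\le D_n^*+o_P(1).\tag{1}$$

We take $q_n^*$ and $D_n^*$ to be measurable, and write $\Sigma_n$ for the covariance of $q_n^*$.

### 2.1 Asymptotic Notation

Limits of random quantities are in probability, and asymptotic statements may fail on events whose probability tends to zero. We write $A_n\asymp_P B_n$ if $A_n/B_n$ and $B_n/A_n$ are both $O_P(1)$. The centered normal density with precision matrix $\Lambda$ is $\phi_\Lambda$. Throughout, $u=\theta-\theta_0$ and $h=\sqrt n\,u$.

### 2.2 Assumptions and Definitions

**Assumption 1 (Prior).** The density $\pi$ is bounded, and is continuous and positive at $\theta_0$.

**Assumption 2 (Local asymptotic normality).** The model is differentiable in quadratic mean at $\theta_0$, with nonsingular Fisher information $I_0$. There are $\Delta_n\Rightarrow N(0,I_0^{-1})$ such that, for every $M$,

$$\sup_{|h|\le M}\left|\ell_n(\theta_0+h/\sqrt n)-h^TI_0\Delta_n+\tfrac12h^TI_0h\right|\to0 .$$

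**Assumption 3 (Tests and likelihood ratio).** For every $\epsilon>0$ there are tests $\psi_n$ with $\mathbb E_{\theta_0}\psi_n\to0$ and $\sup_{|u|\ge\epsilon}\mathbb E_\theta(1-\psi_n)\to0$. Moreover, $\sup_\theta\ell_n(\theta)=O_P(1)$.

The tests are those of the classical Bernstein–von Mises theorem, and appear as Assumption 5 in JRH. The bound on $\sup\ell_n$ follows from Assumption 2 if the maximum likelihood estimator is $\sqrt n$-consistent, which JRH use in their proofs.

**Assumptions 1–3 are in force in all results below.** The next assumption is used only where it is named.

**Assumption 4 (Global likelihood bound).** For every $s\in(0,1)$ there are $C_n=O_P(1)$ with $\ell_n(\theta)\le C_n-snK(\theta)$ for all $\theta\in\Theta$.

We use the local coordinate

$$x=h-\Delta_n=\sqrt n(\theta-\tilde\theta_n),\qquad \tilde\theta_n=\theta_0+\Delta_n/\sqrt n .$$

Let $f_n$ and $g_n$ be the densities of $x$ under $\pi_n$ and $q_n^*$, and put $\phi=\phi_{I_0}$. This change of variable preserves $D_\alpha$ and $L^1$ distances. We have

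$$f_n(x)=\pi(\theta)e^{\ell_n(\theta)}/Z_n,\qquad Z_n=\int\pi(\theta)e^{\ell_n(\theta)}\,dh.\tag{2}$$

**Definition 2.1.** The problem is *well posed* if $P(D_n^*<\infty)\to1$. The sequence $q_n^*$ is *consistent* if $\int_{|u|>\epsilon}q_n^*\to0$ for every $\epsilon>0$. It is *$\sqrt n$-consistent* if $\int_{|u|>L_n/\sqrt n}q_n^*\to0$ for every $L_n\to\infty$.

Well-posedness is a minimal requirement, since every member of $\mathcal Q$ is a minimizer when $D_n^*=\infty$.

**Definition 2.2.** A family of log-concave densities is *closed under widening* if for every member $q$ there is a member $q'$ with

$$q'\ge2^{-d}\sqrt{\|q\|_\infty\,q}.\tag{3}$$

If $\mu$ is a mode of $q$, log-concavity shows that $q'(\theta)=2^{-d}q((\theta+\mu)/2)$ satisfies (3). Integrating this inequality shows that $\sqrt q/\int\sqrt q$ also satisfies (3). The definition therefore covers all log-concave location–scale families, as well as the log-concave Gamma, Beta and Dirichlet families.

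**Example 2.1 (Exponential families).** Consider a minimal exponential family with natural parameter $\theta$. Then $\ell_n=nu^TW_n-nK$, where $W_n=O_P(n^{-1/2})$ is the centered average of the sufficient statistic. The function $K$ is convex with Hessian $I_0$ at its minimizer $\theta_0$. Hence Assumption 2 holds and, for some $c>0$,

$$K(\theta)\ge c\min(|u|^2,|u|),\qquad\theta\in\Theta.\tag{4}$$

When $|W_n|\le(1-s)c$, this gives $\ell_n+snK\le n|W_n|^2/(4(1-s)c)$. So Assumption 4 holds and $\sup\ell_n=O_P(1)$. For $\epsilon\le1$, a change of measure shows that the test $\mathbf 1\{|W_n|>c\epsilon/2\}$ has type II error at most $e^{-nc\epsilon^2/2}$ on $|u|\ge\epsilon$. Thus Assumption 3 holds too.

Assumption 4 also holds for smooth models on a compact convex $\Theta$ with $K\ge c|u|^2$. It suffices that $\log p(\xi|\cdot)$ is $C^2$, with a square-integrable score at $\theta_0$ and an integrable envelope for its Hessian. Indeed, Taylor's formula and the uniform law of large numbers then give $\ell_n+nK\le O_P(\sqrt n)|u|+o_P(n)|u|^2$.

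**Example 2.2 (A good sequence is not enough).** JRH require that $\mathcal Q$ contain the point masses near $\theta_0$ and, for every $\bar M>0$, a *good sequence* $\bar q_n$. This means that, for large $n$, $\bar q_n$ is log-concave, has the maximum likelihood estimate as its mean, has variance at most $\bar M/n$, and makes $\pi_n/\bar q_n$ uniformly bounded outside a fixed ball.

Take the model $N(\theta,1)$ with prior $N(0,1)$. Let $\mathcal Q$ consist of all point masses, all Laplace laws, and all mixtures

$$0.96\,N(\mu,\sigma^2)+0.04\,N(0,1).$$

The Laplace laws centered at the sample mean with variance $\bar M/n$ form a good sequence. Indeed, almost surely for large $n$, the ratio on $|u|>1$ is at most $C\exp(-nu^2/8+C\sqrt n|u|)$.

Every Laplace law $q$ has $D_\alpha(\pi_n\|q)\ge\mathrm{KL}(\pi_n\|q)\ge0.0484$. The last bound is obtained by matching the median and the mean absolute deviation of the normal law $\pi_n$. The mixture whose first component is $\pi_n$ has divergence at most $-\log0.96<0.041$. The minimum over mixtures is attained, because by Fatou's lemma the divergence is lower semicontinuous and has lower limit at least $-\log 0.04$ as $(\mu,\log\sigma)$ leaves compact sets.

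Hence, for every $n$, every minimizer contains the component $0.04\,N(0,1)$, and consistency fails. JRH's Theorem 3.1 therefore needs a further hypothesis. The step that fails is in their Proposition 3.1, where Laplace's method is applied although the factor $\bar q_n^{1-\alpha}$ varies on the same scale as the Gaussian kernel.

## 3 Consistency of the α-Rényi Approximate Posterior

We first record the form of the Bernstein–von Mises theorem that we need.

**Lemma 3.1.** There are numbers $M_n\to\infty$, with $M_n=o(\sqrt n)$, such that

$$\sup_{|x+\Delta_n|\le M_n}|\log (f_n(x)/\phi(x))|\to0 .$$

In particular, this convergence is uniform on every fixed ball. Moreover, $Z_n\asymp_P1$, $\|f_n\|_\infty=O_P(1)$, $\|f_n-\phi\|_1\to0$ and $\int f_n^\alpha\to\int\phi^\alpha$.

The symbol $M_n$ refers to this sequence from now on. The next lemma is deterministic. Its last part says that the minimal divergence determines the height of a minimizer up to a constant factor.

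**Lemma 3.2.** Let $f$ be a bounded density and put $S(f)=\frac1{\alpha-1}\log\int f^\alpha$. Let $q$ be a density with $D=D_\alpha(f\|q)<\infty$.

1. For every Borel set $B$, $\int_Bq\ge e^{-D}\left(\int_Bf\right)^{\alpha/(\alpha-1)}$.
2. If $q$ is log-concave, then $\int|x|^2q\le Cd\,\big(\int_{|x|\le1}q\big)^{-2}$ for an absolute constant $C$.
3. If $q$ minimizes $D_\alpha(f\|\cdot)$ to within $\epsilon$ over a log-concave family closed under widening, then
$$0\le D-S(f)+\log\|q\|_\infty\le2d\log2+2\epsilon .$$

**Theorem 3.1.** Suppose that the problem is well posed.

1. For any family $\mathcal Q$ and any $L_n\to\infty$,
$$\int_{|u|\le L_n/\sqrt n}q_n^*\ge(1-o_P(1))\,e^{-D_n^*}.$$
2. If the members of $\mathcal Q$ are log-concave, then
$$\int|\theta-\theta_0|^2q_n^*(\theta)\,d\theta=O_P\big(e^{2D_n^*}/n\big).$$
3. If $\mathcal Q$ is also closed under widening, then
$$\sqrt{\det\Sigma_n}\asymp_Pn^{-d/2}e^{D_n^*},$$
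and $q_n^*$ is $\sqrt n$-consistent if and only if $D_n^*=O_P(1)$. When $d=1$, it is consistent if and only if $e^{D_n^*}=o_P(\sqrt n)$.

*Proof.* By Lemma 3.1, the ball in part 1 has posterior probability tending to one. Part 1 follows from (1) and Lemma 3.2(1).

The same lemmas give $1/\int_{|x|\le1}g_n=O_P(e^{D_n^*})$. By Lemma 3.2(2), $\int|x|^2g_n=O_P(e^{2D_n^*})$. Part 2 follows because $n|u|^2\le2|x|^2+2|\Delta_n|^2$ and $D_n^*\ge0$.

Condition (3) is preserved by affine changes of variable, and $S(f_n)\to S(\phi)$. Lemma 3.2(3) therefore gives

$$\|g_n\|_\infty\asymp_Pe^{-D_n^*}.\tag{5}$$

For a log-concave density $q$ with covariance $\Sigma$, the product $\|q\|_\infty\sqrt{\det\Sigma}$ lies between two positive constants depending only on $d$ (Lovász and Vempala, 2007, Theorem 5.14). Since $g_n$ has covariance $n\Sigma_n$, the determinant formula follows.

Both "if" statements follow from part 2. Conversely, suppose that $q_n^*$ is $\sqrt n$-consistent. For every $L_n\to\infty$, some ball of radius $L_n$ carries half the mass of $g_n$ with probability tending to one. Hence $1/\|g_n\|_\infty=O_P(1)$, and (5) gives $D_n^*=O_P(1)$. If $d=1$ and $q_n^*$ is consistent, then $\sqrt n\|g_n\|_\infty=\|q_n^*\|_\infty\to\infty$, and (5) gives $e^{D_n^*}=o_P(\sqrt n)$. ∎

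Part 1 contains the implication used by JRH, that $D_n^*\to0$ gives consistency. Example 2.2 attains the bound in part 1, so it cannot be improved for arbitrary families.

We turn to limit laws. Call $\mathcal Q$ *regular* if it consists of log-concave densities, is closed in $L^1$, and is invariant under the maps $\theta\mapsto a+t\theta$, $t>0$. In this case $g_n\in\mathcal Q$ and $D_n^*=\inf_{q\in\mathcal Q}D_\alpha(f_n\|q)$. We give $\mathcal Q$ the $L^1$ topology.

**Proposition 3.1.** Let $\mathcal Q$ be regular and let $\mathcal A\subseteq\mathcal Q$ be closed. Suppose that every member of $\mathcal Q\setminus\mathcal A$ has a neighborhood $U$ with $\inf_{q\in U}D_\alpha(f_n\|q)\to\infty$.

1. If $\mathcal A$ is empty, then $D_n^*\to\infty$.
2. Suppose that $F^*=\inf_{q\in\mathcal A}D_\alpha(\phi\|q)$ is finite and $D_n^*\le F^*+o_P(1)$. Then $D_n^*\to F^*$, the set $\mathcal M\subseteq\mathcal A$ on which $F^*$ is attained is nonempty, and $\inf_{q\in\mathcal M}\|g_n-q\|_1\to0$.

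**Theorem 3.2.** Suppose that Assumption 4 and (4) hold. Let $\mathcal Q$ be regular, and suppose that each member satisfies $q(x)\ge e^{-C(1+|x|)}$ for some $C=C(q)$. Then $q_n^*$ is $\sqrt n$-consistent, $D_n^*\to\min_{q\in\mathcal Q}D_\alpha(\phi\|q)$, and the $L^1$ distance from $g_n$ to the set of minimizers of this limit problem tends to zero.

*Proof.* Fix $q\in\mathcal Q$. Its lower bound makes $D_\alpha(\phi\|q)$ finite. By Lemma 3.1, the region $|h|\le M_n$ contributes at most $(1+o_P(1))\int\phi^\alpha q^{1-\alpha}$ to $\int f_n^\alpha q^{1-\alpha}$.

On $|h|>M_n$, (4) gives $nK\ge cM_n|h|$ for large $n$. By (2) and Assumption 4 with $s=1/2$, this region contributes at most

$$O_P(1)\int_{|h|>M_n}e^{-\alpha cM_n|h|/2+(\alpha-1)C|h|}\,dh\to0 .$$

Thus $D_n^*\le D_\alpha(\phi\|q)+o_P(1)$ for every $q\in\mathcal Q$. Apply Proposition 3.1 with $\mathcal A=\mathcal Q$, and then Theorem 3.1. ∎

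This covers products of Laplace or logistic laws, in all the models of Example 2.1 and for every prior satisfying Assumption 1.

## 4 Gaussian Variational Families

Partition the coordinates into $k\ge1$ blocks, and let $\mathcal L$ be the set of positive definite block-diagonal matrices. In this section

$$\mathcal Q=\{N(\mu,\Lambda^{-1}):\mu\in\mathbb R^d,\ \Lambda\in\mathcal L\}.$$

The case $k=1$ allows any covariance, and $k=d$ allows diagonal ones. This family is regular, and its $L^1$ topology is that of the parameters $(\mu,\Lambda)$.

We begin with a criterion for consistency, which depends neither on $\alpha$ nor on the blocks.

**Theorem 4.1.** The problem is well posed and $q_n^*$ is consistent if and only if

$$P\left(\int e^{t|\theta|^2}\pi_n(\theta)\,d\theta<\infty\right)\to1\quad\text{for every }t>0.\tag{6}$$

*Proof.* *Necessity.* Consistency of Gaussian laws forces $\|\Sigma_n\|\to0$. By Hölder's inequality,

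$$\int e^{t|\theta|^2}\pi_n\le\left(\int\pi_n^\alpha(q_n^*)^{1-\alpha}\right)^{1/\alpha}\left(\int e^{\alpha t|\theta|^2/(\alpha-1)}q_n^*\right)^{(\alpha-1)/\alpha}.$$

Both factors are finite with probability tending to one.

*Sufficiency.* Let $\nu_n=\pi_n^\alpha/\int\pi_n^\alpha$. Lemma A.2 shows that (6) implies

$$\int e^{t|u|^2}\nu_n\to1\quad\text{for every }t>0.\tag{7}$$

Define $\Psi_n(q)=\frac1{\alpha-1}\log\int(\|q\|_\infty/q)^{\alpha-1}\nu_n\ge0$, so that

$$D_\alpha(\pi_n\|q)=S(\pi_n)-\log\|q\|_\infty+\Psi_n(q).$$

Fix $s>0$ and let $\bar q=N(\theta_0,s^{-1}\mathrm{Id})$. By (7), $\Psi_n(\bar q)\to0$. In particular, the problem is well posed.

Let $q'\propto\sqrt{q_n^*\bar q}$. This density belongs to $\mathcal Q$ and has precision $(\Sigma_n^{-1}+s\,\mathrm{Id})/2$. It satisfies

$$\frac{\|q'\|_\infty}{q'}\le\left(\frac{\|q_n^*\|_\infty}{q_n^*}\cdot\frac{\|\bar q\|_\infty}{\bar q}\right)^{1/2},$$

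so the Cauchy–Schwarz inequality gives $\Psi_n(q')\le\frac12\Psi_n(q_n^*)+\frac12\Psi_n(\bar q)$. Comparing $q_n^*$ with $q'$ in (1) now yields

$$\log\det(\mathrm{Id}+s\Sigma_n)+\Psi_n(q_n^*)\le d\log2+o_P(1).$$

Both terms on the left are nonnegative, and $s$ is arbitrary. Hence $\|\Sigma_n\|\to0$ and $\Psi_n(q_n^*)=O_P(1)$.

If $\mu_n$ is the mean of $q_n^*$, Jensen's inequality gives $\int|\theta-\mu_n|^2\nu_n\le2\|\Sigma_n\|\Psi_n(q_n^*)\to0$. Also $\int|u|^2\nu_n\to0$ by (7). Therefore $\mu_n\to\theta_0$. ∎

To describe the limit law, put $T_\Lambda=\alpha I_0-(\alpha-1)\Lambda$. A Gaussian integration gives

$$G(\Lambda):=D_\alpha(\phi\|\phi_\Lambda)=\frac{\alpha\log\det I_0-(\alpha-1)\log\det\Lambda-\log\det T_\Lambda}{2(\alpha-1)}$$

if $T_\Lambda\succ0$, and $G(\Lambda)=\infty$ otherwise. Define

$$\mathcal C=\left\{\Lambda\in\mathcal L:\ \tfrac{\alpha-1}2\,u^T\Lambda u\le\alpha K(\theta)\ \text{ for prior-almost every }\theta\right\},\qquad \kappa=\operatorname*{ess\,inf}\frac{K(\theta)}{|u|^2},$$

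where the essential infimum is taken under the prior. The set $\mathcal C$ is convex and closed in $\mathcal L$. It is nonempty exactly when $\kappa>0$.

**Lemma 4.1.** The function $G$ has a unique minimizer $\Lambda_{\mathcal L}$ on $\mathcal L$. If $\kappa>0$, it has a unique minimizer $\Lambda_{\mathcal C}$ on $\mathcal C$. Both minima are finite. Moreover:

1. At $\Lambda=\Lambda_{\mathcal L}$, the matrices $T_\Lambda^{-1}$ and $\Lambda^{-1}$ have the same diagonal blocks.
2. At either minimizer, each diagonal block of $\Lambda^{-1}-I_0^{-1}$ is positive semidefinite.
3. For all $\mu$ and $\Lambda$, $D_\alpha(\phi\|\phi_\Lambda(\cdot-\mu))\ge G(\Lambda)+\frac12\mu^T\Lambda\mu$.

The next two results show that $\mathcal C$ is exactly the constraint that survives in the limit.

**Lemma 4.2.** If $\Lambda\in\mathcal L\setminus\mathcal C$ and $\mu\in\mathbb R^d$, then $N(\mu,\Lambda^{-1})$ has a neighborhood $U$ in $\mathcal Q$ with $\inf_{q\in U}D_\alpha(f_n\|q)\to\infty$.

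**Proposition 4.1.** If $\kappa>0$ and Assumption 4 holds, then $D_n^*\le G(\Lambda_{\mathcal C})+o_P(1)$.

**Theorem 4.2.**

1. If $\kappa=0$, then $D_n^*\to\infty$. If the problem is also well posed, then $\int_{|u|\le L/\sqrt n}q_n^*\to0$ for every fixed $L$, and $q_n^*$ is not $\sqrt n$-consistent.
2. If $\kappa>0$ and Assumption 4 holds, then $D_n^*\to G(\Lambda_{\mathcal C})$, the sequence $q_n^*$ is $\sqrt n$-consistent, and
$$\left\|q_n^*-N\big(\tilde\theta_n,(n\Lambda_{\mathcal C})^{-1}\big)\right\|_1\to0 .$$

*Proof.* By Lemma 4.2, Proposition 3.1 applies with $\mathcal A=\{N(\mu,\Lambda^{-1}):\mu\in\mathbb R^d,\Lambda\in\mathcal C\}$.

If $\kappa=0$, then $\mathcal A$ is empty and $D_n^*\to\infty$. In the well-posed case, (5) gives $\|g_n\|_\infty\to0$, which proves part 1.

If $\kappa>0$, Lemma 4.1 gives $F^*=G(\Lambda_{\mathcal C})$ and $\mathcal M=\{\phi_{\Lambda_{\mathcal C}}\}$. Proposition 4.1 supplies the upper bound required in Proposition 3.1(2), and part 2 follows. ∎

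Under the hypotheses of part 2 and with unrestricted covariances, $q_n^*$ merges with the posterior in total variation exactly when $I_0\in\mathcal C$. This is the condition

$$\frac{\alpha-1}{\alpha}\le\operatorname*{ess\,inf}\frac{2K(\theta)}{u^TI_0u}.$$

Beyond this threshold the approximation stays too wide, although $\mathcal Q$ contains the limiting posterior. When $d=1$, the limiting variance is

$$\Lambda_{\mathcal C}^{-1}=\max\left\{\frac1{I_0},\ \frac{\alpha-1}{2\alpha\kappa}\right\}.$$

**Example 4.1.** Let the observations be Bernoulli with log-odds $\theta$, and let $\theta_0=0$. Then $I_0=1/4$ and $K(\theta)=\log\cosh(\theta/2)$. For each prior below, the posterior is asymptotically $N(\tilde\theta_n,4/n)$.

- **Prior $N(0,\sigma^2)$.** The problem is well posed, since the prior has finite divergence. The likelihood is at least $2^{-n}e^{-n|\theta|}$, so (6) fails and $q_n^*$ is inconsistent. In fact, finiteness of the divergence forces $\Sigma_n\ge(\alpha-1)\sigma^2/\alpha$ for every $n$.
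- **Prior proportional to $e^{-\theta^4}$.** Here (6) holds and $\kappa=0$. The approximation is consistent but not $\sqrt n$-consistent.
- **Uniform prior on $[-R,R]$.** Here $\kappa=R^{-2}\log\cosh(R/2)$, and Theorem 4.2(2) applies. For $\alpha=2$ and $R=20$, the limiting variance is about $10.7$ instead of $4$.

In all three cases the Laplace family is $\sqrt n$-consistent, by Theorem 3.2.

## 5 Mean-Field Variational Families

Keep the partition into $k$ blocks, and let $\mathcal Q$ now be the family of all densities that factorize over the blocks. The factors have no shape constraint, so Theorem 3.1(2) does not apply. We use two matching bounds instead.

**Proposition 5.1.** If the problem is well posed, then $D_n^*\le G(\Lambda_{\mathcal L})+o_P(1)$.

**Lemma 5.1.** For every $\eta>0$ there is a nonrandom density $\bar\rho$ with $\|\bar\rho-\phi_{\Lambda_{\mathcal L}}\|_1\le\eta$ such that, with probability tending to one,

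$$D_\alpha(f_n\|q)\ge G(\Lambda_{\mathcal L})+\mathrm{KL}(\bar\rho\|q)-\eta\qquad\text{for all }q\in\mathcal Q .$$

**Theorem 5.1.** If the mean-field problem is well posed, then $D_n^*\to G(\Lambda_{\mathcal L})$ and

$$\left\|q_n^*-N\big(\tilde\theta_n,(n\Lambda_{\mathcal L})^{-1}\big)\right\|_1\to0 .$$

In particular, $q_n^*$ is $\sqrt n$-consistent. The problem is well posed if $D_\alpha(\pi\|r)<\infty$ for some $r\in\mathcal Q$, as is the case for product, Gaussian and compactly supported priors.

*Proof.* The limit of $D_n^*$ follows from the two bounds. Since $g_n\in\mathcal Q$, they also give $\mathrm{KL}(\bar\rho\|g_n)\le\eta+o_P(1)$. By Pinsker's inequality,

$$\|g_n-\phi_{\Lambda_{\mathcal L}}\|_1\le\eta+\sqrt{2\eta}+o_P(1),$$

and $\eta$ is arbitrary. For the last statement, Assumption 3 shows that $\pi_n/\pi$ is a bounded function with probability tending to one. On that event $D_\alpha(\pi_n\|r)<\infty$. ∎

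The mean-field optimum is thus asymptotically Gaussian. Yet requiring Gaussian factors in advance can change the limit or destroy consistency, as Section 4 shows.

Recall that $\sqrt n(\tilde\theta_n-\theta_0)\Rightarrow N(0,I_0^{-1})$. By Lemma 4.1(2), equal-tailed credible intervals for a coordinate therefore have at least their nominal asymptotic coverage, both in Theorem 4.2(2) and in Theorem 5.1.

## Appendix A: Proofs

### A.1 Proofs in Section 3

We use Lemma 10.3 of van der Vaart (1998). Under our assumptions, it provides for every $L_n\to\infty$ a constant $c>0$ and tests $\psi_n$ such that $\mathbb E_{\theta_0}\psi_n\to0$ and, for large $n$,

$$\mathbb E_\theta(1-\psi_n)\le e^{-cn\min(|u|^2,1)}\qquad\text{whenever }|u|\ge L_n/\sqrt n.\tag{8}$$

Let $\ell_{m,n}$ be the log-likelihood ratio of $\xi_{m+1},\dots,\xi_n$.

**Lemma A.1.** Let $\beta\ge1$.

1. For every $C\ge0$ and $L_n\to\infty$, we have $\int_{L_n<|h|\le\sqrt n}e^{C|h|+\beta\ell_n}\,dh\to0$.
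2. For fixed $m\ge0$, $a,\epsilon>0$, and a nonrandom integrable $w\ge0$, we have $n^a\int_{|u|>\epsilon}w\,e^{\beta\ell_{m,n}}\,d\theta\to0$.

*Proof.* The process $\ell_{m,n}$ has the law of $\ell_{n-m}$, so we may take $m=0$. Since $e^{\beta\ell_n}\le e^{(\beta-1)\sup\ell_n}e^{\ell_n}$, Assumption 3 lets us take $\beta=1$.

We have $\mathbb E_{\theta_0}[(1-\psi_n)e^{\ell_n(\theta)}]\le\mathbb E_\theta(1-\psi_n)$. After multiplication by $1-\psi_n$, the two quantities therefore have expectations at most

$$\int_{|h|>L_n}e^{C|h|-c|h|^2}dh\qquad\text{and}\qquad n^ae^{-cn\min(\epsilon^2,1)}\int w ,$$

where the second bound uses (8) with $L_n=\log n$. Both bounds tend to zero, and $1-\psi_n\to1$. ∎

**Proof of Lemma 3.1.** Choose $M_n\to\infty$ so slowly that $M_n=o(\sqrt n)$ and the expansion in Assumption 2 is uniform on $|h|\le M_n$. Uniformly on this set,

$$\pi(\theta)e^{\ell_n(\theta)}=(1+o_P(1))\,\pi(\theta_0)\,\phi(h-\Delta_n)/\phi(\Delta_n).$$

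The rest of the integral defining $Z_n$ tends to zero. This follows from Lemma A.1(1) and the boundedness of $\pi$ on $M_n<|h|\le\sqrt n$, and from Lemma A.1(2) with $w=\pi$ on $|u|>1$. Hence

$$Z_n=(1+o_P(1))\,\pi(\theta_0)/\phi(\Delta_n)\asymp_P1,$$

which also gives the first claim. Convergence in $L^1$ follows because $f_n$ and $\phi$ are densities. The bound on $\|f_n\|_\infty$ follows from (2) and Assumptions 1 and 3. Together these give convergence in $L^\alpha$. ∎

**Proof of Lemma 3.2.** Part 1 is Hölder's inequality applied to $fq^{1/\alpha-1}$ and $q^{1-1/\alpha}$ on $B$, as in Lemma A.6 of JRH.

For part 2, let $a=\int_{|x|\le1}q$, which we may assume positive. Let $g$ be a one-dimensional marginal of $q$, which is log-concave by Prékopa's theorem. There is $t_0\in[-1,1]$ with $b:=g(t_0)\ge a/2$. Since $\int g=1$, the function $g$ takes a value at most $b/e$ within distance $e/b$ on each side of $t_0$. By log-concavity,

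$$g(t)\le b\,e^{-b|t-t_0|/e}\qquad\text{for }|t-t_0|\ge e/b .$$

Thus $\int(t-t_0)^2g\le(e^2+4e^3)/b^2$. Since $a\le1$, it follows that $\int t^2g\le C/a^2$. Now sum over the coordinates.

In part 3, the lower bound follows from $q\le\|q\|_\infty$. For the upper bound, take $q'$ as in (3). The Cauchy–Schwarz inequality gives

$$\int f^\alpha(q')^{1-\alpha}\le2^{d(\alpha-1)}\|q\|_\infty^{(1-\alpha)/2}\left(\int f^\alpha\right)^{1/2}\left(\int f^\alpha q^{1-\alpha}\right)^{1/2}.$$

Hence

$$D-\epsilon\le D_\alpha(f\|q')\le d\log2+\tfrac12\big(S(f)-\log\|q\|_\infty\big)+\tfrac12D ,$$

which rearranges to the claim. ∎

**Proof of Proposition 3.1.** Put $F(q)=D_\alpha(\phi\|q)$ on $\mathcal A$ and $F=\infty$ elsewhere. By Fatou's lemma along almost everywhere convergent subsequences, $q\mapsto\int_B\phi^\alpha q^{1-\alpha}$ is lower semicontinuous for every Borel set $B$. Since $\mathcal A$ is closed, $F$ is lower semicontinuous.

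*Step 1: compactness.* Fix $a<\infty$ and $\delta>0$. By Lemmas 3.1 and 3.2, there is $L$ such that

$$\limsup_nP(D_n^*\le a,\ g_n\notin\mathcal K)\le\delta,\qquad\mathcal K=\Big\{q\in\mathcal Q:\|q\|_\infty\le L,\ \int|x|^2q\le L\Big\}.\tag{9}$$

Every sequence in $\mathcal K$ has a weakly convergent subsequence, whose limit has a density satisfying the same two bounds. Log-concave densities that converge weakly to a density also converge in $L^1$ (Cule and Samworth, 2010, Proposition 2). Since $\mathcal Q$ is closed, $\mathcal K$ is compact.

*Step 2: a uniform lower bound.* Let $\mathcal S\subseteq\mathcal Q$ be compact, and let $b$ be a real number with $F>b$ on $\mathcal S$. We claim that

$$P\Big(\inf_{q\in\mathcal S}D_\alpha(f_n\|q)>b\Big)\to1.\tag{10}$$

It suffices to prove this for some neighborhood of each $q\in\mathcal S$. For $q\notin\mathcal A$ it is the hypothesis. For $q\in\mathcal A$, choose $M$ and $b'>b$ with

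$$\int_{|x|\le M}\phi^\alpha q^{1-\alpha}>e^{(\alpha-1)b'}.$$

This inequality persists on a neighborhood of $q$, and $f_n/\phi\to1$ uniformly on $|x|\le M$. This proves (10).

*Step 3: conclusion.* If $\mathcal A$ is empty, take $\mathcal S=\mathcal K$ and $b=a+1$. Then (1), (9) and (10) give $\limsup P(D_n^*\le a)\le\delta$, which proves part 1.

For part 2, take $a=F^*+1$. Using $\mathcal S=\mathcal K$ and any $b<F^*$ shows that $D_n^*\to F^*$.

Next, fix $\eta>0$ and let $\mathcal S=\{q\in\mathcal K:\operatorname{dist}(q,\mathcal M)\ge\eta\}$, where the distance to the empty set is infinite. On this compact set, $F$ is lower semicontinuous and exceeds $F^*$. So (10) holds for some $b>F^*$. Since $D_\alpha(f_n\|g_n)\to F^*$, we obtain

$$\limsup_n P(\operatorname{dist}(g_n,\mathcal M)\ge\eta)\le\delta .$$

As $\delta$ and $\eta$ are arbitrary, $\mathcal M$ is nonempty and the distance tends to zero. ∎

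### A.2 Proofs in Section 4

**Lemma A.2.** Condition (6) implies (7).

*Proof.* Fix $t,\epsilon,\delta>0$. By (6), there is $m$ such that $w=e^{t|u|^2}\pi e^{\ell_m}$ is integrable with probability at least $1-\delta$. By (2) and Lemma 3.1, $\nu_n\le O_P(1)\,n^{d/2}\pi e^{\ell_n}$. Therefore

$$\int e^{t|u|^2}\nu_n\le e^{t\epsilon^2}+O_P(1)\cdot n^{d/2}\int_{|u|>\epsilon}w\,e^{\ell_{m,n}}\,d\theta .$$

Condition on values of $\xi_1,\dots,\xi_m$ for which $w$ is integrable. Since $\ell_{m,n}$ is independent of these observations, Lemma A.1(2) shows that the quantity multiplying $O_P(1)$ tends to zero in conditional probability. Integrate over the conditioning values, and let $\delta$ and $\epsilon$ tend to zero. The left side is always at least one, so (7) follows. ∎

**Proof of Lemma 4.1.** The set $\{\Lambda\in\mathcal L:T_\Lambda\succ0\}$ is bounded and convex. On it, $G$ is strictly convex and tends to infinity at the boundary. If $\kappa>0$, it meets $\mathcal C$, because both sets contain small multiples of the identity. This proves existence, uniqueness and finiteness.

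The derivative of $G$ in a symmetric block-diagonal direction $H$ is

$$\tfrac12\operatorname{tr}\big[(T_\Lambda^{-1}-\Lambda^{-1})H\big].$$

It vanishes at $\Lambda_{\mathcal L}$, which gives part 1.

Let $v$ be supported on one block. The direction $H=-vv^T$ is feasible at both minimizers, so $v^TT_\Lambda^{-1}v\le v^T\Lambda^{-1}v$ there. Now $I_0=\frac1\alpha T_\Lambda+\frac{\alpha-1}\alpha\Lambda$, and $A\mapsto v^TA^{-1}v$ is convex on positive definite matrices. Hence $v^TI_0^{-1}v\le v^T\Lambda^{-1}v$, which is part 2.

For part 3, write

$$\phi_\Lambda(x-\mu)^{1-\alpha}=\phi_\Lambda(x)^{1-\alpha}\,e^{(\alpha-1)\mu^T\Lambda\mu/2}\,e^{-(\alpha-1)\mu^T\Lambda x}.$$

Since $\phi^\alpha\phi_\Lambda^{1-\alpha}$ is even, the last factor may be replaced in the integral by $\cosh((\alpha-1)\mu^T\Lambda x)\ge1$. ∎

**Proof of Lemma 4.2.** Since $\Lambda\notin\mathcal C$, there are $\delta>0$ and a bounded set $E\subseteq\Theta$ of Lebesgue measure $|E|>0$ on which

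$$\pi\ge\delta\qquad\text{and}\qquad\tfrac{\alpha-1}2u^T\Lambda u\ge\alpha K+2\delta .$$

For $q$ in a small enough neighborhood $U$, uniformly in $q$ and in $\theta\in E$,

$$(1-\alpha)\log q(\sqrt n\,u-\Delta_n)\ge n(\alpha K+\delta)-O_P(\sqrt n).$$

By (2) and Jensen's inequality,

$$\inf_{q\in U}\int f_n^\alpha q^{1-\alpha}\ge\frac{\delta^\alpha n^{d/2}|E|}{Z_n^\alpha}\exp\left(n\delta-O_P(\sqrt n)+\frac{\alpha}{|E|}\int_E(\ell_n+nK)\,d\theta\right).$$

The function $K$ is bounded on $E$. Also $\mathbb E|\ell_1(\theta)|\le K(\theta)+2$, because $\mathbb E\,\ell_1(\theta)^+\le\mathbb E\,e^{\ell_1(\theta)}\le1$. The last integral is therefore a sum of $n$ centered, integrable, i.i.d. variables, and is $o_P(n)$. So the right side tends to infinity. ∎

**Proof of Proposition 4.1.** Write $\Lambda=\Lambda_{\mathcal C}$, fix $0<s<s'<1$, and take $q=\phi_{s\Lambda}$. By Lemma 3.1, the region $|h|\le M_n$ contributes at most $(1+o_P(1))e^{(\alpha-1)G(s\Lambda)}$ to $\int f_n^\alpha q^{1-\alpha}$.

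By Assumption 4 and the definition of $\mathcal C$, for prior-almost every $\theta$,

$$\alpha\ell_n(\theta)\le O_P(1)-s'\,\tfrac{\alpha-1}2\,h^T\Lambda h .$$

Hence, almost everywhere and for some $c>0$,

$$f_n^\alpha q^{1-\alpha}\le O_P(1)\exp\left(\tfrac{\alpha-1}2\big[s(h-\Delta_n)^T\Lambda(h-\Delta_n)-s'h^T\Lambda h\big]\right)\le O_P(1)\,e^{-c|h|^2}.$$

The region $|h|>M_n$ thus contributes $o_P(1)$. We conclude that $D_n^*\le G(s\Lambda)+o_P(1)$, and let $s\uparrow1$. ∎

### A.3 Proofs in Section 5

Write $\Lambda=\Lambda_{\mathcal L}$ and $G=G(\Lambda)$.

**Proof of Proposition 5.1.** We use a defensive mixture, a device from importance sampling (Hesterberg, 1995), in each block. Fix $\eta\in(0,1/2)$ and $r\in\mathcal Q$. The three functions

$$\phi_\Lambda(x),\qquad2^{-d}e^{-\sum_i|h_i|},\qquad n^{-d/2}r(\theta)$$

are product densities in $x$. In each block, mix their factors with weights $1-2\eta$, $\eta$ and $\eta$. Let $q$ be the product of these mixtures. Then $q$ dominates the three densities multiplied by $(1-2\eta)^k$, $\eta^k$ and $\eta^k$, respectively.

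Use these three lower bounds on the regions $|h|\le M_n$, $M_n<|h|\le\sqrt n$ and $|h|>\sqrt n$, respectively. The first region is handled by Lemma 3.1 and the second by Lemma A.1(1). Neither of these two estimates depends on $r$. Taking the infimum over $r$ gives

$$e^{(\alpha-1)D_n^*}\le(1-2\eta)^{k(1-\alpha)}e^{(\alpha-1)G}+o_P(1)+\eta^{k(1-\alpha)}Z_n^{-\alpha}R_n,$$

where

$$R_n=\inf_{r\in\mathcal Q}\ n^{d\alpha/2}\int_{|u|>1}\pi^\alpha e^{\alpha\ell_n}r^{1-\alpha}\,d\theta .$$

Given $\delta>0$, well-posedness provides $m$ with $P(D_m^*<\infty)\ge1-\delta$. Condition on values of $\xi_1,\dots,\xi_m$ in this event. There is then $r\in\mathcal Q$ for which $w=\pi^\alpha e^{\alpha\ell_m}r^{1-\alpha}$ is integrable. By Lemma A.1(2), in conditional probability,

$$R_n\le n^{d\alpha/2}\int_{|u|>1}w\,e^{\alpha\ell_{m,n}}\,d\theta\to0 .$$

Integrating over the conditioning values and letting $\delta\downarrow0$ shows that $R_n\to0$. Finally, let $\eta\downarrow0$. ∎

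**Proof of Lemma 5.1.** Let $\rho=\phi_{T_\Lambda}$, so that

$$\phi^\alpha\phi_\Lambda^{1-\alpha}=e^{(\alpha-1)G}\rho .$$

By Lemma 4.1(1), the product of the block marginals of $\rho$ is $\phi_\Lambda$.

Let $B=\{|x|\le M\}$, $t=\int_B\rho$ and $\rho_B=\rho\mathbf 1_B/t$. Let $\bar\rho=\prod_j\bar\rho_j$ be the product of the block marginals of $\rho_B$. Each $\bar\rho_j$ is at most $1/t$ times the corresponding marginal of $\rho$. Hence

$$\phi_\Lambda\ge t^k\bar\rho\qquad\text{and}\qquad\|\bar\rho-\phi_\Lambda\|_1\le2(1-t^k).$$

Put $\zeta_n=\sup_B|\log(f_n/\phi)|$, which tends to zero by Lemma 3.1, and work on the event $\zeta_n<\infty$. Let $q=\prod_jq_j$ have finite divergence from $f_n$, since otherwise there is nothing to prove. Almost everywhere on $B$,

$$f_n^\alpha q^{1-\alpha}\ge e^{-\alpha\zeta_n+(\alpha-1)G}\ t^{1+k(\alpha-1)}\,\rho_B\,(\bar\rho/q)^{\alpha-1}.$$

Both $\bar\rho$ and $q$ are products, and $\rho_B$ has marginals $\bar\rho_j$. Therefore

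$$\int\rho_B\log(\bar\rho/q)=\sum_j\mathrm{KL}(\bar\rho_j\|q_j)=\mathrm{KL}(\bar\rho\|q),$$

where each integrand in the sum has an integrable negative part. Integrating the pointwise bound and applying Jensen's inequality under $\rho_B$ gives

$$D_\alpha(f_n\|q)\ge G+\mathrm{KL}(\bar\rho\|q)+\Big(k+\frac1{\alpha-1}\Big)\log t-\frac{\alpha}{\alpha-1}\zeta_n .$$

The error terms do not depend on $q$. Since $t\to1$ as $M\to\infty$, a sufficiently large $M$ proves the lemma. ∎
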